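\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\q}{\mf{q}}
\newcommand{\dd}{\mf{d}}
\newcommand{\kk}{\mf{k}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\da}{\dashrightarrow}
\newcommand{\tr}{\triangleright}
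\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cour}[1]{[\![#1]\!]}

\begin{document}
\title{Weak Dirac Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li-Bland and Meinrenken classified Dirac Lie groups by equivariant Dirac Manin triples $(\dd,\g,\h)_\beta$, in which $\dd=\g\oplus\h$. We extend their equivalence of categories to Manin pairs whose multiplication is associative only up to a gauge transformation satisfying the pentagon identity. The base need not be a group, and the Courant algebroid need not be a groupoid. These \emph{weak Dirac Lie groups} are classified by triples with $\dd=\g+\h$, the sum no longer being direct, subject to a topological splitting condition. The classification is global, and involves no exactness or compactness assumption.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}
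\setcounter{section}{-1}

\section{Introduction}

Drinfel'd \cite{Dr83} showed that a simply connected Poisson Lie group is the same thing as a Manin triple. Li-Bland and Meinrenken \cite{LM} carried this over to Dirac geometry. Their \emph{Dirac Lie groups} are Manin pairs $(\A,E)$ over a Lie group $H$, where $\A$ is a groupoid whose multiplication is a Dirac morphism. They proved that this category is equivalent to that of $H$-equivariant \emph{Dirac Manin triples} $(\dd,\g,\h)_\beta$. Here $\g,\h$ are complementary subalgebras of a Lie algebra $\dd$, and $\g$ is coisotropic for an invariant, possibly degenerate, element $\beta\in S^2\dd$. Actions and homogeneous spaces of Dirac Lie groups were treated in \cite{Me,Ro}. For other classes of multiplicative Dirac structures, see \cite{Jo,LB,LS,Or}.

In all these works the multiplication is strictly associative. In \cite{LM} this forces $\g$ to have a complementary subalgebra. By contrast, the moment map theory of Alekseev and Kosmann-Schwarzbach \cite{AK} is available for any Manin pair $(\dd,\g)$. Its target $D/G$ is in general not a group, and \v{S}evera's fusion of two Hamiltonian spaces is in general not their direct product (see \cite{MT}). Drinfel'd's passage from Hopf to quasi-Hopf algebras \cite{Dr90} suggests asking for associativity only up to an inner automorphism. The inner automorphisms of $(\A,E)$ are the \emph{gauge transformations}, generated by sections of $E$.

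We therefore consider a Manin pair $(\A,E)$ over a manifold $S$, with a source-connected Lie groupoid $\K$ that integrates a subalgebroid of $E$ and whose bisections act on $\A$. The subalgebroid may be zero, all of $E$, or anything in between. A \emph{weak Dirac Lie group} structure is a Dirac morphism $(\A,E)\times(\A,E)\da(\A,E)$ with a unit and left inverses, which is associative up to a bisection of $\K^3$ satisfying the pentagon identity (Definition \ref{def:weak}).

On the algebraic side, a \emph{transverse triple} is defined like an $H$-equivariant Dirac Manin triple, except that we only ask for $\dd=\g+\h$. Let $K\subseteq H$ be the connected subgroup with Lie algebra $\g\cap\h$. The triple is \emph{split} if $K$ is closed and the principal bundle $H\to K\backslash H$ is trivial. Our result is:

\begin{theorem}\label{th:main}
The category of weak Dirac Lie groups is equivalent to the category of split transverse triples. The objects for which $\K$ has only unit arrows correspond to the triples with $\g\cap\h=0$, and for these the equivalence is that of \cite[Theorem 0.1]{LM}.
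\end{theorem}

The object attached to a triple has
\[ S=K\backslash H,\qquad \K=S\rtimes K,\qquad (\A,E)=(S\times\q,\ S\times\g),\]
where $\q$ is the quadratic Lie algebra that \cite{LM} builds from $(\dd,\g,\beta)$. The product is $xy=x\sigma(y)$ for a section $\sigma\colon S\to H$. Thus weak associativity already forces $S$ to be homogeneous, $\K$ to be an action groupoid, and $\A$ to be an action Courant algebroid. When $\A$ is exact and $\K$ integrates all of $E$, we obtain precisely those moment map targets $G\backslash D$, with $G$ connected, for which $D\to G\backslash D$ is trivial. A non-exact example is the sphere $S^7$ with the octonion product.

Formal Poisson structures that are multiplicative up to an associator were introduced by Enriquez and Halbout \cite{EH}, as classical limits of quasi-Hopf algebras; Poisson structures on loops appear in Bangoura \cite{Ba}. The associator defined by a system of coset representatives is known from tensor categories, see Beggs \cite{Be}. From \cite{LM} we take the Lie algebra $\q$, and the idea of trivializing $\A$ by sections invariant under multiplication by $E$. The rest of their argument uses division in the groupoid $\A$, which is not available here. Our main new step is Proposition \ref{prop:normal}, which brings an arbitrary associator into a normal form by a global twist.

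Section \ref{sec:prel} introduces gauge transformations. Section \ref{sec:weak} defines weak Dirac Lie groups and proves the normal form. The objects are classified in Section \ref{sec:class} and the morphisms in Section \ref{sec:mor}. Section \ref{sec:ex} contains the comparison with \cite{LM}, and examples.

\section{Preliminaries}\label{sec:prel}
\subsection{Courant algebroids}
Manifolds are second countable and of pure dimension. Our conventions for Courant algebroids are those of \cite[Section 1]{LM}. In particular the anchor satisfies $\an\an^*=0$, and
\begin{equation}\label{eq:c5}
\Cour{g\tau,\tau'}=g\Cour{\tau,\tau'}-\an(\tau')(g)\,\tau+\la\tau,\tau'\ra\,\an^*dg
\end{equation}
for sections $\tau,\tau'$ and functions $g$. Suppose $L$ is a Lagrangian subbundle along a submanifold to which $\an(L)$ is tangent. Then $\la\Cour{\tau_1,\tau_2},\tau_3\ra$ defines a skew-symmetric tensor on $L$, the \emph{Courant tensor}, and $L$ is a Dirac structure exactly when it vanishes.

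A \emph{Courant morphism} $R\colon\A\da\A'$ over a map $\Phi$ is a Dirac structure in $\A'\times\overline{\A}$ along $\gr(\Phi)$. We write $b\sim_R b'$ for $(b',b)\in R$. One always has $\an^*\Phi^*\alpha\sim_R\an^*\alpha$. Courant morphisms compose as relations, and related sections have related brackets. A \emph{Dirac morphism} $(\A,E)\da(\A',E')$ of Manin pairs \cite{BIS} is a Courant morphism such that each $\xi'\in E'_{\Phi(p)}$ is related to exactly one element $R^*\xi'\in E_p$.

If a quadratic Lie algebra $\q$ acts on $M$ with coisotropic stabilizers, then $M\times\q$ is a Courant algebroid \cite{LM09}, the \emph{action Courant algebroid}, with
\begin{equation}\label{eq:action}
\Cour{\tau,\tau'}=[\tau,\tau']+\Lie_{\an\tau}\tau'-\Lie_{\an\tau'}\tau+\an^*\la d\tau,\tau'\ra .
\end{equation}
Groups act on manifolds from the right, and $\theta^R=dh\,h^{-1}$ denotes the right-invariant Maurer--Cartan form.

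\subsection{Gauge transformations}
Arrows of a Lie groupoid $\K\rightrightarrows M$ are composed from left to right. Let $\K_p$ be the manifold of arrows starting at $p$, and $p\gamma$ the end point of $\gamma\in\K_p$. We denote all unit arrows by $1$. The Lie algebroid $A$ has fibers $A_p=T_1\K_p$. A \emph{section} of $\K$ is a smooth map $u$ with $u(p)\in\K_p$; we put $pu=p\,u(p)$. Sections form a monoid under
\[ (u*v)(p)=u(p)\,v(pu).\]
A section is invertible if and only if $p\mapsto pu$ is a diffeomorphism, and is then called a \emph{bisection}.

The groupoid $J^1\K$ of $1$-jets of local bisections acts on $TM$. It also acts on $A$, by the derivative of $\gamma\mapsto u(p)^{-1}\gamma\,u(p\gamma)$. The jets at $p$ with $u(p)=1$ are the linear maps $\omega\colon T_pM\to A_p$ with $1+\an\omega$ invertible. Their product is $\omega*\omega'=\omega+\omega'+\omega'\an\omega$, and other jets conjugate them through the actions on $TM$ and $A$.

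Suppose $(\A,E)$ is a Manin pair over $M$, and $A$ is a Lie subalgebroid of $E$. Put
\begin{equation}\label{eq:Gomega}
G_\omega=(1+N)(1+N^*)^{-1},\qquad N=\omega\circ\an\in\operatorname{End}(\A_p).
\end{equation}
For any two such operators, $N'N^*=N^*N'=0$. Hence $G_\omega$ is orthogonal and $G_{\omega*\omega'}=G_{\omega'}G_\omega$. Moreover $G_\omega$ preserves $E_p$, and induces the actions of $\omega$ on $A_p$ and $T_pM$.

\begin{definition}
We call $X=(\A,E,\K)$ a \emph{gauged Manin pair} if the $\K_p$ are connected, and $J^1\K$ has an orthogonal representation $G$ on $\A$, extending that on $A$ and covering that on $TM$, such that:
\begin{enumerate}
\item[(G1)] the jets $\omega$ act by \eqref{eq:Gomega};
\item[(G2)] for $\tau\in\Gamma(A)$, the derivative at $t=0$ of the pull-back of sections by $G_{\exp(t\tau)}$ is $\Cour{\tau,\cdot}$.
\end{enumerate}
Here $G_u$ denotes the bundle map defined by $j^1u$.
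\end{definition}

Every arrow lies on a product of bisections $\exp(\tau)$, with $\tau$ of compact support. Thus, for a given point $p$,
\begin{equation}\label{eq:factor}
\text{any bisection is of the form } u*\exp(\tau_1)*\cdots*\exp(\tau_r)\ \text{ with } u(p)=1 .
\end{equation}
In particular $G$ is unique.

To construct $G$, it is enough to have it on a Lie subgroupoid of $J^1\K$ that submerses onto $\K$. One then lets $\omega*j$ act by $G_jG_\omega$. This is a representation because $G_j$ conjugates $N$ and $N^*$ in the way that $j$ conjugates $\omega$. It suffices to check (G2) on sections spanning $A$, by \eqref{eq:c5} and the identity $j^1(g\tau)=g\,j^1\tau+dg\otimes\tau$. We use this in two cases. First, \emph{products} of gauged Manin pairs are gauged Manin pairs. Second, let a connected group $K$ act on $(\A,E)$, with generators $\Cour{\xi,\cdot}$ given by an equivariant, pointwise injective map $\kk\to\Gamma(E)$. Using the constant bisections, we see that the \emph{action groupoid} $M\rtimes K$ defines a gauged Manin pair. Its sections are maps $u\colon M\to K$, and
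\begin{equation}\label{eq:Gu}
G_u(b)=(G_\omega b)\,u(p),\qquad b\in\A_p,\quad \omega=(u^*\theta^R)_p .
\end{equation}

A \emph{morphism} $X\da X'$ of gauged Manin pairs is a Dirac morphism $R$ for which $R^*$ takes $A'$ to $A$ and integrates to the groupoids. That is, there is a smooth map $\Delta_R(p,\gamma)\in\K_p$, defined for $\gamma\in\K'_{\Phi(p)}$, with derivative $R^*$ at $\gamma=1$, and such that
\[ \Phi(p\gamma)=\Phi(p)\gamma,\qquad \Delta_R(p,\gamma\gamma')=\Delta_R(p,\gamma)\,\Delta_R(p\gamma,\gamma'),\]
where $p\gamma:=p\,\Delta_R(p,\gamma)$. By connectedness, $R$ determines $\Delta_R$. Sections pull back by $(R^*u)(p)=\Delta_R(p,u(\Phi(p)))$. This is functorial in $R$ and preserves $*$.

\begin{lemma}\label{lem:gauge}
\begin{enumerate}
\item[(a)] For any bisection $u$, the map $G_u$ is an automorphism of $X$. The pull-back of a section $v$ of $\K$ under $G_u$ is $u*v*u^{-1}$.
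\item[(b)] For a morphism $R\colon X\da X'$ and a bisection $u$ of $\K'$, we have $G_u\circ R=R\circ G_{R^*u}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims can be checked near a given point, for the factors in \eqref{eq:factor}.

(a) By (G2), a smooth path of local bisections starting at $1$ acts by the flow of time-dependent derivations $\Cour{\tau_t,\cdot}$, with $\tau_t\in\Gamma(A)$. Such a flow preserves the bracket and $E$. This covers $\exp(\tau)$. It also covers the germs with $u(p)=1$ and $\det(1+\an\omega)>0$, since these jets $\omega$ form a connected set. If the determinant is negative, apply this to the product of $u$ with the reflection of $(\mathbb{T}\R,T\R,\R\rtimes\R)$, which acts by its standard lift. Finally, the required integration is $\Delta(p,\gamma)=u(p)\,\gamma\,u^{-1}(pu\gamma)$.

(b) If $u=\exp(\tau')$, then $R^*u=\exp(\tau)$ with $\tau\sim_R\tau'$. The flow of $\Cour{(\tau',\tau),\cdot}$ preserves $R$, because $R$ is involutive. If $u(\Phi(p))=1$, with jet $\omega'$, then $R^*u$ has the jet $\omega=R^*\circ\omega'\circ T\Phi$ at $p$. So the fiber of $R$ is invariant under $(N',N)$. Being Lagrangian, it is also invariant under the adjoint operator, hence under $(G_{\omega'},G_\omega)$.
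\end{proof}

The following observation will be used three times.

\begin{lemma}\label{lem:retract}
A smooth map $g$ between connected manifolds of equal dimension is a diffeomorphism if it has a smooth right inverse $r$.
\end{lemma}
\begin{proof}
The image of the immersion $r$ is open. It is also closed, as the fixed point set of $r\circ g$. So $r$ is onto.
\end{proof}

\section{Weak Dirac Lie groups}\label{sec:weak}
\subsection{Definitions}
Let $X=(\A,E,\K)$ be a gauged Manin pair over $S$. A morphism $\epsilon\colon 0\da X$ from the zero Manin pair over a point is the relation $E_e$, where $e\in S$ is fixed by $\K$ and $\an(E_e)=0$. We put $\g=E_e$ and $K=\K_e$. Thus $K$ is a connected Lie group, with Lie algebra $\kk\subseteq\g$.

Given a morphism $\m\colon X^2\da X$, we write $xy$ for its base map and $\Delta_\m=\Delta=(\Delta_1,\Delta_2)$. Superscripts denote pull-backs as usual, e.g.\ $\varphi^{12,3,4}=(\m\times1\times1)^*\varphi$ and $\varphi^{1,2,3}=\varphi\times1$.

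\begin{definition}\label{def:weak}
A \emph{weak Dirac monoid} is a gauged Manin pair $X$ with morphisms $\m,\epsilon$ and a bisection $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ of $\K^3$, the \emph{associator}, such that
\begin{gather}
\m\circ(\epsilon\times1)=1=\m\circ(1\times\epsilon),\label{eq:unit}\\
\m\circ(\m\times1)=\m\circ(1\times\m)\circ G_\varphi,\label{eq:assoc}\\
\varphi^{12,3,4}*\varphi^{1,2,34}=\varphi^{1,2,3}*\varphi^{1,23,4}*\varphi^{2,3,4},\label{eq:pent}
\end{gather}
and such that $\varphi$ pulls back to $1$ when $\epsilon$ is inserted in any of the three slots. It is a \emph{weak Dirac Lie group} if, for each $y\in S$, the equation $xy=e$ has a unique solution $x=y^{-1}$, depending smoothly on $y$.
\end{definition}

Lemma \ref{lem:gauge} says that gauged Manin pairs form a monoidal $2$-category, with bisections as $2$-arrows. Weak Dirac monoids are its strictly unital pseudomonoids \cite{DS}. The usual formalism of twists, as for quasi-bialgebras \cite{Dr90}, therefore applies, and we recall it.

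A \emph{twist} is a bisection $J$ of $\K^2$ with $J_1(x,e)=1$ and $J_2(e,y)=1$. It defines a new weak Dirac monoid $X^J$ by
\begin{equation}\label{eq:twist}
\m=\m^J\circ G_J,\qquad J^{12,3}*J^{1,2}*\varphi^J=\varphi*J^{1,23}*J^{2,3},
\end{equation}
where the superscripts refer to $\m$. A \emph{strict homomorphism} $L\colon X_0\da X_1$ is a morphism of gauged Manin pairs with
\[ L\circ\epsilon_0=\epsilon_1,\qquad L\circ\m_0=\m_1\circ(L\times L),\]
such that the associator of $X_1$ pulls back to that of $X_0$. A general \emph{morphism} is a pair $(L,J)$ of a twist of $X_0$ and a strict homomorphism $L\colon X_0^J\da X_1$. We identify pairs that differ by a based gauge transformation:
\begin{equation}\label{eq:equiv}
(L,J)\simeq\big(L\circ G_u,\ \m_0^*u*J*(u\times u)^{-1}\big),\qquad u(e)=1 .
\end{equation}
The composition is $(L',J')\circ(L,J)=(L'\circ L,\ J*(L\times L)^*J')$. In particular, $X$ is isomorphic to each $X^J$. Weak Dirac Lie groups form a full subcategory.

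\subsection{A normal form for the associator}
By the unit law, $\Delta(x,e;\gamma)=(\gamma,s(\gamma))$ for a groupoid morphism $s\colon\K\to K$, which is the identity on $K$. Under a twist it becomes
\begin{equation}\label{eq:sJ}
s^J(\gamma)=w(x)^{-1}s(\gamma)\,w(x\gamma),\qquad\gamma\in\K_x,\quad w(x)=J_2(x,e).
\end{equation}
The normalization of $\varphi$ gives
\[ \varphi(x,e,y)=(1,\kappa_1(x,y),1),\qquad\varphi(x,y,e)=(1,1,\kappa_2(x,y)),\]
with maps $\kappa_i\colon S^2\to K$ that equal $1$ if $x=e$ or $y=e$. By \eqref{eq:assoc}, every section $u$ of $\K$ satisfies
\begin{equation}\label{eq:coassoc}
(\m\times1)^*\m^*u\ *\ \varphi=\varphi\ *\ (1\times\m)^*\m^*u .
\end{equation}
For $q=(x,y)$ and $\gamma\in\K_{xy}$, the third component of this identity at $(x,y,e)$ reads
\begin{equation}\label{eq:nat2}
s(\gamma)\,\kappa_2(q\gamma)=\kappa_2(q)\,s(\Delta_2(q,\gamma)).
\end{equation}

\begin{proposition}\label{prop:normal}
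For any weak Dirac Lie group, $\K$ is isomorphic to an action groupoid $S\rtimes K$. After a twist, every element of $S$ still has a left inverse, and
\begin{equation}\label{eq:normal}
\Delta(x,y;k)=(y\tr k,\ k),\qquad\varphi(x,y,z)=(c(y,z),1,1)
\end{equation}
for smooth maps $\tr\colon S\times K\to K$ and $c\colon S^2\to K$.
\end{proposition}

\begin{proof}
\emph{Step 1: the action groupoid.} Put $w(y)=\kappa_2(y^{-1},y)^{-1}$, and let $s'\colon\K\to K$ be the groupoid morphism given by the right hand side of \eqref{eq:sJ}. Let $q=(y^{-1},y)$ and $k\in K$. The coordinates of $qk$ have product $e$, so $qk$ is again of the form $(y'^{-1},y')$. Hence \eqref{eq:nat2} says that
\[ s'(\Delta_2(q,k))=k .\]
By Lemma \ref{lem:retract}, $s'\colon\K_y\to K$ is a diffeomorphism for all $y$. We use $s'$ to identify $\K=S\rtimes K$. Then $s(y,k)=w(y)\,k\,w(yk)^{-1}$.

Now twist by $J(x,y)=(1,w(x))$. By \eqref{eq:sJ}, $s^J(x,k)=k$. The third component of \eqref{eq:twist} at $(x,y,e)$ is
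\[ w(xy)\,\kappa_2^J(qJ)=\kappa_2(q)\,w(y)\,J_2(q),\qquad q=(x,y).\]
For $q=(y^{-1},y)$ this gives $\kappa_2^J(qJ)=J_2(q)$. Put $j(y)=qJ$ and drop the superscript $J$. We have obtained a weak Dirac monoid with $\Delta(x,e;k)=(k,k)$, and a smooth map $j=(j_1,j_2)\colon S\to S^2$ with
\begin{equation}\label{eq:j}
j_1(y)\,j_2(y)=e,\qquad j_2(y)\,\kappa_2(j(y))^{-1}=y .
\end{equation}

\emph{Step 2: a second twist.} Write $\Delta(e,y;k)=(y\tr k,k)$, so that
\begin{equation}\label{eq:cocycle}
e\tr k=k,\qquad y\tr(kl)=(y\tr k)\,(yk\tr l).
\end{equation}
Define a section $F$ of $\K^2$ by
\[ F_2(q)=\kappa_2(q)^{-1},\qquad F_1(q)=\kappa_1(q)\,(y\tr F_2(q)),\qquad q=(x,y).\]
It equals $(1,1)$ if $x=e$ or $y=e$. We do not yet know that it is a bisection. The second component of \eqref{eq:coassoc} at $(x,e,y)$ is
\[ \Delta_1(q,k)\,\kappa_1(qk)=\kappa_1(q)\,(y\tr\Delta_2(q,k)).\]
Together with \eqref{eq:nat2} and \eqref{eq:cocycle}, this gives
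\begin{equation}\label{eq:natF}
(\m^*k*F)(q)=\Big(\kappa_1(q)\,\big(y\tr(F_2(q)k)\big),\ F_2(q)k\Big).
\end{equation}
In other words, $\m^*k*F$ is the product of $F$ with the section $(x,y)\mapsto(y\tr k,k)$.

We claim that the sections
\[ U=F^{12,3}*F^{1,2},\qquad V=\varphi*F^{1,23}*F^{2,3}\]
have the same second and third components. Fix $p=(x,y,z)$, write $p\varphi=(x',y',z')$ and $\varphi_i=\varphi_i(p)$, and put
\[ q_1=(x,y),\quad q_2=(xy,z),\quad q_3=(y',z'),\quad q_4=(x',y'z').\]
The fourth component of \eqref{eq:pent} at $(x,y,z,e)$, and the third at $(x,y,e,z)$, are
\[ \kappa_2(q_2)\,\varphi_3=\kappa_2(q_4)\,\kappa_2(q_3),\qquad
\kappa_1(q_2)\,(z\tr\varphi_3)=\kappa_2(q_1)\,\varphi_2\,\kappa_1(q_3).\]
Using \eqref{eq:natF} at $q_3$ with $k=F_2(q_4)$, and at $q_1$ with $k=F_1(q_2)$, we find
\begin{align*}
V_3&=\varphi_3\,F_2(q_3)F_2(q_4)=F_2(q_2)=U_3,\\
V_2&=\varphi_2\,\kappa_1(q_3)\,\big(z'\tr(F_2(q_3)F_2(q_4))\big)\\
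&=F_2(q_1)\,\kappa_1(q_2)\,(z\tr V_3)=F_2(q_1)F_1(q_2)=U_2 .
\end{align*}

\emph{Step 3: $F$ is a bisection.} Let $\Psi(q)=qF$. Given $(y,z)$, take $p=(j(y),z)$. By \eqref{eq:j}, $U(p)=(F(j(y)),1)$, and the last two coordinates of $pU$ are $(y,z)$. The last two coordinates of $pV$ are $\Psi(r(y,z))$, where $r(y,z)$ denotes the last two coordinates of $p(\varphi*F^{1,23})$. By the claim, $r$ is a smooth right inverse of $\Psi$. Since $K$ is connected, $\Psi$ maps each component of $S^2$ into itself, and hence so does $r$. By Lemma \ref{lem:retract}, $\Psi$ is a diffeomorphism.

\emph{Step 4.} Twist by $F$. Then \eqref{eq:natF} gives the first formula in \eqref{eq:normal}, and $U*\varphi^F=V$ gives $\varphi^F_2=\varphi^F_3=1$. The second component of the pentagon identity for $\varphi^F$ at $(x,e,y,z)$ now reads $\varphi_1^F(x,y,z)=\varphi_1^F(e,y,z)$. Finally, $\Psi(j(y))$ is a pair with second coordinate $y$ whose new product is $e$.
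\end{proof}

\section{Classification of weak Dirac Lie groups}\label{sec:class}
\subsection{Transverse triples}
\begin{definition}
A \emph{transverse triple} $T$ consists of:
\begin{enumerate}
\item[(i)] a Lie algebra $\dd$ with subalgebras $\g,\h$ such that $\g+\h=\dd$;
\item[(ii)] a Lie group $H$ with Lie algebra $\h$, and an action $\Ad$ of $H$ by automorphisms of $\dd$, extending the adjoint action on $\h$ and with differential $\ad$;
\item[(iii)] an element $\beta\in S^2\dd$, invariant under $\dd$ and $H$, which vanishes on $\ann(\g)$.
\end{enumerate}
Let $K\subseteq H$ be the connected subgroup with Lie algebra $\kk=\g\cap\h$. The triple is \emph{split} if $K$ is closed and $\pi\colon H\to S=K\backslash H$ has a smooth section $\sigma$.
\end{definition}

The section is not part of the data. We always normalize it by $\sigma(e)=1$, where $e=\pi(1)$. Given $\sigma$, define $xy=x\sigma(y)$, and define $K$-valued maps $\tr$ and $c$ by
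\begin{equation}\label{eq:sigma}
\sigma(y)\,k=(y\tr k)\,\sigma(yk),\qquad\sigma(y)\sigma(z)=c(y,z)\,\sigma(yz).
\end{equation}
Put $\theta=\sigma^*\theta^R$ and $\Ad_y=\Ad_{\sigma(y)}$. Then $\dd=\g\oplus\theta(T_yS)$ for every $y$. A star on $\Ad$ or $\ad$ denotes the transpose.

\begin{lemma}\label{lem:bracket}
For $Z,Z'\in\dd$ write $\Ad_yZ=\xi+\theta(v)$ and $\Ad_yZ'=\xi'+\theta(v')$, with $\g$-valued functions $\xi,\xi'$ and vector fields $v,v'$ on $S$. Then
\[ [\Ad_yZ,\Ad_yZ']=\big([\xi,\xi']+\Lie_v\xi'-\Lie_{v'}\xi\big)+\theta([v,v']).\]
This uses neither the Jacobi identity in $\dd$, nor that $\Ad$ preserves the bracket.
\end{lemma}
\begin{proof}
We have $\Lie_v\Ad_y=\ad_{\theta(v)}\Ad_y$, and $\theta([v,v'])=\Lie_v\theta(v')-\Lie_{v'}\theta(v)-[\theta(v),\theta(v')]$. So the right hand side is
\[ [\xi,\xi']+[\theta(v),\xi'+\theta(v')]-[\theta(v'),\xi+\theta(v)]-[\theta(v),\theta(v')],\]
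which equals $[\xi+\theta(v),\xi'+\theta(v')]$.
\end{proof}

The construction in \cite[Section 3.2]{LM}, which does not involve $\h$, gives a quadratic Lie algebra $\q$ containing $\g$ as a Lagrangian subalgebra, and a Lie algebra homomorphism
\begin{equation}\label{eq:f}
f\colon\q\to\dd,\qquad f|_\g=1,\qquad f\circ f^*=\beta^\sharp .
\end{equation}
These properties determine $(\q,f)$ up to a unique isomorphism. Indeed, they imply
\begin{equation}\label{eq:q}
\q=\g+f^*(\dd^*),\qquad[\zeta,f^*\mu]=-f^*(\ad_{f(\zeta)}^*\mu),
\end{equation}
and they fix all inner products of elements of $\g$ and $f^*(\dd^*)$. In particular, the action $\Ad$ of $K$ on $\g$ and $\dd^*$ induces one on $\q$.

\subsection{From transverse triples to weak Dirac Lie groups}\label{subsec:model}
Let $T$ be split, with section $\sigma$. For $\zeta\in\q$, define $t_y\zeta\in\g$ and $\an(\zeta)\in T_yS$ by
\begin{equation}\label{eq:t}
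\Ad_yf(\zeta)=t_y\zeta+\theta(\an\zeta).
\end{equation}
Writing $h=k\sigma(y)$, we see that for any $v\in T_hH$,
\begin{equation}\label{eq:anchor}
T\pi(v)=\an(\zeta)\iff\Ad_hf(\zeta)-\theta^R(v)\in\g .
\end{equation}
By Lemma \ref{lem:bracket}, $\an$ is an action of $\q$ on $S$, and
\begin{equation}\label{eq:tbracket}
t[\zeta,\zeta']=[t\zeta,t\zeta']+\Lie_{\an\zeta}(t\zeta')-\Lie_{\an\zeta'}(t\zeta).
\end{equation}
The orthogonal space to the stabilizer of $y$ is $f^*\Ad_y^*\ann(\g)$, which is isotropic. So $\A=S\times\q$ is an action Courant algebroid, with Dirac structure $E=S\times\g$. The $K$-action $(y,\zeta)k=(yk,\Ad_k^{-1}\zeta)$ is generated by the constant sections in $\kk$. We obtain a gauged Manin pair $X=(\A,E,S\rtimes K)$.

We shall need the gauge transformations of $X\times X^n$ defined by maps $v\colon S^n\to K$. With $\omega=v^*\theta^R$, formula \eqref{eq:Gu} becomes
\begin{equation}\label{eq:Gv}
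G_{(v,1)}(\zeta,b)=\Big(\Ad_v^{-1}\big(\zeta+\omega(\an b)\big),\ b-\an^*\la\zeta,\omega\ra\Big),\qquad b\in\A^n .
\end{equation}

Let $R\colon\A^n\da\A$ be a Courant morphism, and $h\colon S^n\to H$ a lift of its base map. Define a relation $R_h\colon\A\times\A^n\da\A$, over the map $(x,p)\mapsto x\,h(p)$, as the span of the following elements:
\begin{align}
\big(\Ad_hf(\zeta)-(h^*\theta^R)(\an b),\ b\big)&\sim\zeta,&& b\sim_R\zeta,\tag{I}\\
\big(f^*\mu,\ \an^*\la\mu,h^*\theta^R\ra\big)&\sim f^*\Ad_h^*\mu,&&\mu\in\dd^*.\tag{II}
\end{align}

\begin{lemma}\label{lem:Rh}
$R_h$ is a Lagrangian subbundle, and $R_{vh}=R_h\circ G_{(v,1)}$ for all $v\colon S^n\to K$.
\end{lemma}
\begin{proof}
By \eqref{eq:anchor}, the first entry in (I) lies in $\g$. Hence the elements (I) are mutually orthogonal. They are orthogonal to the elements (II) because $f|_\g=1$. The elements (II) are mutually orthogonal because $\beta$ is invariant and $\an\an^*=0$. Since the $f^*\mu$ span $\q/\g$, the rank of $R_h$ is at least $\operatorname{rank}R+\dim\g$, which is the Lagrangian rank.

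We have $(vh)^*\theta^R=\omega+\Ad_v h^*\theta^R$. So \eqref{eq:Gv} takes the elements (I), (II) for $vh$ to those for $h$, with $\mu$ replaced by $\Ad_v^*\mu$.
\end{proof}

Define $\m=R_\sigma$, where $R$ is the identity of $\A$. As a subbundle of $\A\times\overline\A\times\overline\A$, it is spanned at $(xy;x,y)$ by
\begin{equation}\label{eq:m}
\hat\zeta=(\zeta;\ t_y\zeta,\ \zeta),\qquad\check\mu=\big(f^*\Ad_y^*\mu;\ f^*\mu,\ \an^*\la\mu,\theta\ra\big).
\end{equation}

\begin{proposition}\label{prop:model}
The relation $\m$ and the bisection $\varphi=(c(y,z),1,1)$ make $X$ into a weak Dirac Lie group $X(T,\sigma)$, with $\Delta(x,y;k)=(y\tr k,k)$.
\end{proposition}
\begin{proof}
\emph{$\m$ is a Courant morphism.} Orthogonality to the $\check\mu$ means that
\begin{equation}\label{eq:fmult}
(\zeta_1,\zeta_2)\sim_\m\zeta\ \Longrightarrow\ \Ad_yf(\zeta)=f(\zeta_1)+\theta(\an\zeta_2).
\end{equation}
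Apply $\Ad_x$, and use \eqref{eq:anchor} for $h=\sigma(x)\sigma(y)$. This shows that $\an(\m)$ is tangent to the graph of the multiplication.

Regard \eqref{eq:m} as sections over $S^3$ that depend only on $y$. By \eqref{eq:action} and \eqref{eq:tbracket}, the bracket of $\hat\zeta$ and $\hat\zeta'$ is the section attached to $[\zeta,\zeta']$. Next let $\nu=-\ad^*_{\beta^\sharp\mu}\mu'$. The anchors of $\check\mu,\check\mu'$ have no $y$-component. So by \eqref{eq:q}, the first two entries of $\Cour{\check\mu,\check\mu'}$ are those of $\check\nu$. Sections in the range of $\an^*$ have zero bracket. Taking into account the sign of the metric on $\overline\A$, the third entry is therefore
\[ -\an^*\beta\big(d\Ad_y^*\mu,\ \Ad_y^*\mu'\big)=-\an^*\beta(\ad_\theta^*\mu,\mu')=\an^*\la\mu',[\theta,\beta^\sharp\mu]\ra=\an^*\la\nu,\theta\ra .\]
Thus $\Cour{\check\mu,\check\mu'}=\check\nu$. Among any three of the spanning sections, two are of the same kind. Hence the Courant tensor vanishes.

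\emph{$\m$ is a morphism of gauged Manin pairs.} For $\xi\in\g$ we have $(t_y\xi,\xi)\sim\xi$. If $(\xi_1,\xi_2)\sim0$ with $\xi_i\in\g$, then pairing with the $\hat\zeta$ gives $\xi_2=0$, and \eqref{eq:fmult} gives $\xi_1=0$. So $\m$ is a Dirac morphism. By \eqref{eq:sigma}, the map $(y\tr k,k)$ integrates $\xi\mapsto(t_y\xi,\xi)$.

\emph{Unit.} The elements $\hat\zeta$ at $x=e$ show that $\m\circ(\epsilon\times1)$ contains the identity relation. At $y=e$, we have $t_e\xi=\xi$ for $\xi\in\g$, and $\an^*$ takes values in $\g$. So the elements $\hat\xi$ and $\check\mu$ show the same for $\m\circ(1\times\epsilon)$. Equality follows since all these relations are Lagrangian.

\emph{Associativity.} Put $h(y,z)=\sigma(yz)$ and $h'(y,z)=\sigma(y)\sigma(z)$, so that $h'=ch$. By Lemma \ref{lem:Rh}, it suffices to show that
\[ \m_h\subseteq\m\circ(1\times\m),\qquad\m_{h'}\subseteq\m\circ(\m\times1).\]
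The first inclusion is immediate, since $\an^*\la\mu,h^*\theta^R\ra\sim_\m\an^*\la\mu,\theta\ra$. For the second, use $h'^*\theta^R=\theta_y+\Ad_y\theta_z$. An element (II) is obtained by applying $\check\mu$, and then the corresponding element for $\Ad_y^*\mu$. In an element (I) with $b=(\zeta_2,\zeta_3)$, the first entry is $t_y\zeta_2$ by \eqref{eq:fmult}. We have $(t_y\zeta_2,\zeta_2)\sim\zeta_2$, and $(\zeta_2,\zeta_3)\sim\zeta$ also holds over $(xy,z)$, because \eqref{eq:m} does not involve the first base point.

\emph{Pentagon and inverses.} At $(w,x,y,z)$, the last three components of both sides of \eqref{eq:pent} are $(c(y,z),1,1)$. Equality of the first components means
\begin{equation}\label{eq:cpent}
\big(x\tr c(y,z)\big)\ c\big(x\,c(y,z),\,yz\big)=c(x,y)\,c(xy,z).
\end{equation}
This follows by expanding $\sigma(x)\sigma(y)\sigma(z)$ in two ways. Finally $c(e,z)=c(y,e)=1$, and $y^{-1}=\pi(\sigma(y)^{-1})$.
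\end{proof}

\subsection{From weak Dirac Lie groups to transverse triples}
\begin{proposition}\label{prop:class}
Every weak Dirac Lie group is, after a twist, strictly isomorphic to some $X(T,\sigma)$.
\end{proposition}

For the proof we may assume that $X$ has the normal form \eqref{eq:normal}.

\subsubsection{The group $H$}
Let $k\in K$ and $y\in S$ operate on $K\times S$ from the right by
\[ (l,x)\,\lambda(k)=\big(l\,(x\tr k),\ xk\big),\qquad(l,x)\,\sigma(y)=\big(l\,c(x,y),\ xy\big).\]
By \eqref{eq:cocycle}, $\lambda$ is an action of $K$. The base maps satisfy
\[ (xy)k=\big(x(y\tr k)\big)(yk),\qquad(xy)z=\big(x\,c(y,z)\big)(yz).\]
The pentagon identity gives \eqref{eq:cpent}, and the first component of \eqref{eq:coassoc} gives
\[ \big(x\tr(y\tr k)\big)\ c\big(x(y\tr k),\,yk\big)=c(x,y)\,(xy\tr k).\]
These four identities say that the operators satisfy \eqref{eq:sigma}, with $k$ read as $\lambda(k)$. Since $(1,e)\lambda(k)\sigma(y)=(k,y)$, the operators $\lambda(k)\sigma(y)$ form a monoid $H\cong K\times S$ with smooth multiplication. If $xy=e$ then $\sigma(x)\sigma(y)\in\lambda(K)$, so all elements have left inverses. Thus $H$ is a Lie group, $K$ is a closed subgroup, $S=K\backslash H$, and $\sigma$ is a section. Put $\theta=\sigma^*\theta^R$.

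\subsubsection{Trivialization of $\A$}
Consider the Lagrangian relations
\[ \Lambda_{x,y}=\m\circ(E_x\times1)\colon\ \A_y\da\A_{xy}.\]
By \eqref{eq:Gu}, $G_\varphi$ maps $E_x\times\{b\}$ onto $E_{xc(y,z)}\times\{b\}$, for every $b\in\A_y\times\A_z$. Composing \eqref{eq:assoc} with $E_x\times E_y\times1$, we obtain
\[ \Lambda_{xy,z}=\Lambda_{xc(y,z),\,yz}\circ\Lambda_{y,z}.\]
If $xy=e$, the left hand side is the identity. So $\Lambda_{y,z}$ has zero kernel, and being Lagrangian it is the graph of an isometry. As $\m$ is a Dirac morphism, the element of $E_x$ occurring in $\Lambda_{x,y}$ is unique. Hence $\m\cap(\A\times E\times\A)$ has constant rank, and $\Lambda$ is smooth.

Put $\q=\A_e$, and use the $\Lambda_{y,e}$ to identify $\A=S\times\q$. The case $z=e$ shows that all $\Lambda_{x,y}$ become the identity. Thus there are linear maps $t_{x,y}\colon\q\to E_x$ such that, for $\xi\in E_x$ and over $(x,y)$,
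\begin{equation}\label{eq:Einv}
(\xi,\zeta)\sim_\m\zeta'\iff\zeta'=\zeta\ \text{ and }\ \xi=t_{x,y}\zeta .
\end{equation}
Since each element of $E_{xy}$ is related to one of $E_x\times E_y$, we have $E=S\times\g$.

For constant $\zeta,\zeta'$, the sections $(t\zeta,\zeta)$ and $(t\zeta',\zeta')$ of $E\times\A$ are $\m$-related to $\zeta$ and $\zeta'$. Their bracket lies in $E\times\A$, has second component $\Cour{\zeta,\zeta'}$, and is related to $\Cour{\zeta,\zeta'}$. By \eqref{eq:Einv}, the section $\Cour{\zeta,\zeta'}$ is constant. So $\q$ is a quadratic Lie algebra with Lagrangian subalgebra $\g$, and $\A$ is an action Courant algebroid. Since $\Delta_2(x,y;k)=k$, \eqref{eq:Einv} also shows that the generators of the $K$-action are constant. Hence $(y,\zeta)k=(yk,\Ad_k^{-1}\zeta)$ for a representation $\Ad$ of $K$ on $\q$ integrating $\ad$, and \eqref{eq:Gv} holds.

Suppose $(\zeta_2,\zeta_3)\sim\zeta$ over $(y,z)$, and put $c=c(y,z)$. Then $(t_{xc,yz}\zeta,\zeta_2,\zeta_3)$ is related to $\zeta$ under $\m\circ(1\times\m)$. By \eqref{eq:assoc}, \eqref{eq:Gv} and \eqref{eq:Einv}, it follows that $(\zeta_2,\zeta_3)\sim\zeta$ over $(xy,z)$, and that
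\begin{equation}\label{eq:tc}
\Ad_c\,t_{xc,yz}\zeta=t_{x,y}\zeta_2+(c^*\theta^R)(\an\zeta_2,\an\zeta_3).
\end{equation}
The first conclusion, for $y=e$, shows that $\m$ does not depend on the first base point. We may thus write $t_{x,y}=t_y$. The first component of the bracket considered above now gives \eqref{eq:tbracket}. Finally, apply Lemma \ref{lem:gauge}(b) to $\m$, a constant $k$, and the element $(t_y\zeta,\zeta)$. With $l(y)=y\tr k$, we obtain
\begin{equation}\label{eq:tk}
\Ad_l\,t_{yk}(\Ad_k^{-1}\zeta)=t_y\zeta+(l^*\theta^R)(\an\zeta).
\end{equation}

\subsubsection{The Lie algebra $\dd$}
Let $\dd$ be the vector space obtained from $\g\oplus\h$ by identifying the two copies of $\kk$. The group $K$ acts on it. Define
\[ f_y\colon\q\to\dd,\qquad f_y(\zeta)=t_y\zeta+\theta_y(\an\zeta),\qquad f=f_e .\]
The unit law gives $f|_\g=1$. For $\xi\in\kk$, the element $t_y\xi$ is the derivative of $y\tr k$, so $f_y(\xi)=\Ad_{\sigma(y)}\xi$ by \eqref{eq:sigma}. We may therefore define $\Ad_y\in\operatorname{End}(\dd)$ to be $f_y$ on $\g$, and $\Ad_{\sigma(y)}$ on $\h$. Pulling back $\theta^R$ by the identities \eqref{eq:sigma} gives
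\[ \theta_y=l^*\theta^R+\Ad_l\theta_{yk},\qquad\theta_y+\Ad_y\theta_z=c^*\theta^R+\Ad_c\theta_{yz}.\]
Hence \eqref{eq:tk} and \eqref{eq:tc} become
\begin{equation}\label{eq:fy}
\Ad_l\circ f_{yk}=f_y\circ\Ad_k,\qquad\Ad_cf_{yz}(\zeta)=f_y(\zeta_2)+\Ad_y\theta(\an\zeta_3).
\end{equation}
For $(\zeta_2,\zeta_3)=(t_z\zeta,\zeta)$, the second identity reads $\Ad_c\circ f_{yz}=\Ad_y\circ f_z$. The case $z=e$ gives $f_y=\Ad_y\circ f$, which is \eqref{eq:t}. Restricting to $\g$, we see that the operators $\Ad_k,\Ad_y$ satisfy the relations \eqref{eq:sigma} on $\g$, as they do on $\h$. So $k\sigma(y)\mapsto\Ad_k\Ad_y$ is a representation of $H$ on $\dd$.

Its differential $\ad$ agrees with the given brackets on $\h\times\h$ and on $\kk\times\g$. So $\dd$ has a unique skew-symmetric bracket that extends $\ad$ and the bracket of $\g$. By Lemma \ref{lem:bracket} and \eqref{eq:tbracket},
\[ [\Ad_yf(\zeta),\Ad_yf(\zeta')]=\Ad_yf([\zeta,\zeta']).\]
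Thus $f$ preserves brackets, and $\Ad_y$, like $\Ad_k$, preserves the brackets of elements of $\g$. Brackets with one entry in $\h$ are preserved because $\Ad$ is a representation. Hence $H$ acts by automorphisms, and $\h$ by derivations. This gives the Jacobi identity when one entry lies in $\h$. It also holds in $\g$, so $\dd$ is a Lie algebra.

\subsubsection{The element $\beta$}
Define $\beta^\sharp=f\circ f^*$. Since $f$ is $\g$-equivariant, $\beta$ is invariant under $\g$ and $K$. It vanishes on $\ann(\g)$, because $f^*\ann(\g)\subseteq\g^\perp=\g$.

For $y=e$, the second identity in \eqref{eq:fy} is \eqref{eq:fmult}. It says that the elements $\check\mu$ from \eqref{eq:m} are orthogonal to $\m$. So they lie in $\m$, and are isotropic:
\[ \beta(\Ad_y^*\mu,\Ad_y^*\mu)=\beta(\mu,\mu).\]
Thus $\beta$ is invariant under $H$, hence also under $\g+\h=\dd$. We have constructed a split transverse triple $T$, and $(\q,f)$ satisfies \eqref{eq:f}. The anchor is given by \eqref{eq:t}, and $\m$ contains all the elements \eqref{eq:m}. Therefore $X=X(T,\sigma)$, proving Proposition \ref{prop:class}.\qed

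\section{Morphisms}\label{sec:mor}
\subsection{Morphisms of transverse triples}
For $\psi\colon\g_1\to\g_0$, write $\gr(\psi)=\{(\xi,\psi\xi)\}\subseteq\g_1\times\g_0$.

\begin{definition}\label{def:mor}
A \emph{morphism} $T_0\da T_1$ of split transverse triples is a pair $(P,\psi)$ such that:
\begin{enumerate}
\item[(i)] $\psi\colon\g_1\to\g_0$ is a Lie algebra homomorphism, whose restriction to $\kk_1$ integrates to a homomorphism $\psi\colon K_1\to K_0$;
\item[(ii)] $P\subseteq H_1\times H_0$ is a closed subgroup acting transitively on $S_0$, and the stabilizer of $e$ is $\{(k,\psi(k))\mid k\in K_1\}$;
\item[(iii)] the subspace $\mf s=\operatorname{Lie}(P)+\gr(\psi)\subseteq\dd_1\times\dd_0$ is $P$-invariant, and $\beta_1-\beta_0$ vanishes on $\ann(\mf s)$.
\end{enumerate}
Morphisms are composed by composing the maps $\psi$ and the relations $P$.
\end{definition}

By (iii), $\mf s$ is a Lie subalgebra. The proof below also shows that a composition of morphisms is a morphism.

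\subsection{The equivalence on morphisms}
\begin{theorem}\label{th:mor}
The morphisms $X(T_0,\sigma_0)\da X(T_1,\sigma_1)$ are in bijection with the morphisms $T_0\da T_1$, compatibly with composition.
\end{theorem}

We first show that the twist in a morphism amounts to a change of section.

\begin{lemma}\label{lem:section}
\begin{enumerate}
\item[(a)] For $v\colon S\to K$ with $v(e)=1$, the twist of $X(T,\sigma)$ by $J(x,y)=(v(y),1)$ is $X(T,\sigma')$, where $\sigma=v\sigma'$.
\item[(b)] Every morphism $X(T_0,\sigma_0)\da X(T_1,\sigma_1)$ has a unique representative $(L,J)$ with $J$ of this form.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The multiplications agree by Lemma \ref{lem:Rh}. Put $y'=y\,v(z)$. Expanding $\sigma(y)\sigma(z)$ in terms of $\sigma'$ gives
\[ (y\tr v(z))\ v(y')\ c'(y',z)=c(y,z)\,v(yz),\]
where $c'$ is defined by $\sigma'$. This is \eqref{eq:twist} with $\varphi^J=(c',1,1)$.

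(b) Let $(L,J)$ be any representative, and put $w(x)=J_2(x,e)$. Since $\varphi^J$ is a pull-back of the associator of $X(T_1,\sigma_1)$, its last two components are trivial. In particular $\kappa_2^J=1$. Applying \eqref{eq:nat2} to the twisted monoid at $q=(y^{-1},y)J$, we get $s^J(\Delta^J_2(q,k))=k$. By Lemma \ref{lem:retract}, $s^J\colon\K_x\to K_0$ is a diffeomorphism for some $x$ in each orbit. As $s^J$ is a groupoid morphism, this holds for all $x$.

By \eqref{eq:sJ}, the map $k\mapsto k\,w(xk)$ is then a diffeomorphism of $K_0$ for all $x$. So $u\mapsto u*w$ is a bijection of the monoid of sections, which means that $w$ is a bisection. Also $w(e)=1$. The change \eqref{eq:equiv} replaces $w$ by $u*w$. Hence there is exactly one representative with $w=1$. For this one, the third component of \eqref{eq:twist} at $(x,y,e)$ gives $J_2=1$. The second component at $(x,e,y)$ then gives $J_1(x,y)=J_1(e,y)$.
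\end{proof}

Keep $\sigma_1$ fixed. By the Lemma, we have to match the morphisms $(P,\psi)$ with pairs consisting of an \emph{arbitrary} section $\sigma_0$ and a strict homomorphism $L\colon X(T_0,\sigma_0)\da X(T_1,\sigma_1)$. Write $\q=\q_1\times\overline{\q_0}$, $\g=\g_1\times\g_0$, $f=f_1\times f_0$, and similarly for $t$ and $\theta$. If $\Phi$ is the base map of $L$, the correspondence will be
\begin{gather}
P=\big\{\big(k\,\sigma_1(\Phi y),\ \psi(k)\,\sigma_0(y)\big)\ \big|\ k\in K_1,\ y\in S_0\big\},\label{eq:P}\\
L=\gr(\Phi)\times\mf l,\qquad\mf l=\gr(\psi)+f^*\ann(\mf s).\label{eq:L}
\end{gather}
By \eqref{eq:sigma}, a set of the form \eqref{eq:P} with $\Phi(e)=e$ is a subgroup exactly when
\begin{equation}\label{eq:hom}
\begin{aligned}
\Phi(y\,\psi(k))&=\Phi(y)k,&\qquad y\tr\psi(k)&=\psi(\Phi y\tr k),\\
\Phi(yz)&=\Phi(y)\Phi(z),& c_0(y,z)&=\psi(c_1(\Phi y,\Phi z)).
\end{aligned}
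\end{equation}

\subsubsection{From $(P,\psi)$ to $L$}
By (ii), the projection $P\to H_1$ induces a smooth map $\Phi\colon S_0\to S_1$. It maps the fiber of $P$ over $y$ bijectively onto the fiber of $H_1$ over $\Phi(y)$. So there is a unique section $\sigma_0$ for which \eqref{eq:P} holds. At every point of $\gr(\Phi)$ we then have
\begin{equation}\label{eq:s}
\mf s=\gr(\psi)\oplus\theta(T\gr(\Phi)).
\end{equation}
In particular $\mf s\cap\g=\gr(\psi)$. Hence restriction maps $\ann(\mf s)$ onto the annihilator of $\gr(\psi)$ in $\g^*=\q/\g$. The space $\mf l$ in \eqref{eq:L} is isotropic by (iii), and we conclude that it is Lagrangian, with $\mf l\cap\g=\gr(\psi)$. Since $\mf l$ is orthogonal to $f^*\ann(\mf s)$, we have $f(\mf l)\subseteq\mf s$. By \eqref{eq:q}, $\mf l$ is a subalgebra.

For $\zeta=(\zeta_1,\zeta_0)\in\mf l$, equations \eqref{eq:t} and \eqref{eq:s}, with the invariance of $\mf s$, show that $\an(\zeta)$ is tangent to $\gr(\Phi)$ and that
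\begin{equation}\label{eq:tpsi}
t_y\zeta_0=\psi(t_{\Phi y}\zeta_1).
\end{equation}
So $L$ is a morphism of gauged Manin pairs, with $\Delta_L(y,k)=\psi(k)$. By \eqref{eq:hom}, it respects the associators.

It remains to compare $L\circ\m_0$ with $\m_1\circ(L\times L)$. By \eqref{eq:tpsi}, both relate $(t_y\zeta_0,\zeta_0)$ to $\zeta_1$. Next let $(\mu_1,-\mu_0)\in\ann(\mf s)$. Then $f_0^*\mu_0\sim_Lf_1^*\mu_1$, and the same holds for $\Ad_y^*\mu_0$ and $\Ad^*_{\Phi y}\mu_1$. Moreover $\la\mu_0,\theta_0\ra=\Phi^*\la\mu_1,\theta_1\ra$ by \eqref{eq:s}. So both compositions relate
\[ \big(f_0^*\mu_0,\ \an^*\la\mu_0,\theta_0\ra\big)\quad\text{to}\quad f_1^*\Ad_{\Phi y}^*\mu_1 .\]
The restriction of $\mu_0$ to $\g_0$ is arbitrary. Thus the two families span a space of dimension at least $\dim\mf l+\dim\g_0$. This is the Lagrangian dimension, so the two compositions agree.

\subsubsection{From $L$ to $(P,\psi)$}
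Let $L$ be a strict homomorphism, and suppose $\zeta_0\sim_L\zeta_1$ over $y$. For $x\in S_0$, let $\xi\in(E_0)_x$ be the element related to $t_{\Phi y}\zeta_1$. Then $(\xi,\zeta_0)$ is related to $\zeta_1$ under $\m_1\circ(L\times L)$, hence under $L\circ\m_0$. By \eqref{eq:Einv}, $\xi=t_y\zeta_0$, and $\zeta_0\sim_L\zeta_1$ over $xy$.

Taking $y=e$, we see that $L=\gr(\Phi)\times\mf l$ for a Lagrangian subalgebra $\mf l$. Since $L$ is a Dirac morphism, $\mf l\cap\g=\gr(\psi)$ for a homomorphism $\psi$, and we have just proved \eqref{eq:tpsi}. The homomorphism $\Delta_L(e,\cdot)$ integrates $\psi|_{\kk_1}$. Since $L^*=\psi$ at all points and $K_1$ is connected, $\Delta_L(y,k)=\psi(k)$ for all $y$. Now \eqref{eq:hom} follows from the definition of a strict homomorphism. So \eqref{eq:P} is a closed subgroup satisfying (ii).

By \eqref{eq:t} and \eqref{eq:tpsi}, the element $(\sigma_1(\Phi y),\sigma_0(y))$ maps $f(\mf l)$ into $\mf s$. As $f(\mf l)$ contains $\gr(\psi)$, and $\gr(\psi)$ is invariant under the elements $(k,\psi(k))$, it follows that $\mf s$ is $P$-invariant. The case $y=e$ gives $f(\mf l)\subseteq\mf s$, so $f^*\ann(\mf s)\subseteq\mf l$. This proves (iii). It also shows that $\mf l$ contains the Lagrangian subspace \eqref{eq:L}, and so equals it. The two constructions are therefore mutually inverse.

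\subsubsection{Composition}
Composing $L$ with the twist from $\sigma_1$ to $v^{-1}\sigma_1$ replaces $\sigma_0$ by $\psi(v\circ\Phi)^{-1}\sigma_0$. It changes neither $\psi$ nor $P$. Given two composable morphisms, we may therefore choose the sections so that both are strict. Their composition then has base map $\Phi'\circ\Phi$ and homomorphism $\psi\circ\psi'$. By \eqref{eq:P}, its group is $P'\circ P$. Identities clearly correspond to identities. This proves Theorem \ref{th:mor}.\qed

\medskip
Choose a section for each split triple. The functor $T\mapsto X(T,\sigma)$ is fully faithful by Theorem \ref{th:mor}, and essentially surjective by Proposition \ref{prop:class}. By Lemma \ref{lem:section}(a), other choices give a canonically isomorphic functor. This proves the first assertion of Theorem \ref{th:main}.

\section{Special cases and examples}\label{sec:ex}
\subsection{Dirac Lie groups}
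The groupoid $\K=S\rtimes K$ has only unit arrows exactly when $\g\cap\h=0$. Then $S=H$, the splitting condition is empty, and $T$ is an $H$-equivariant Dirac Manin triple. A Dirac Lie group in the sense of \cite{LM} satisfies Definition \ref{def:weak} with this $\K$. For it, $t$ is the target map of the groupoid $\A$, and our formulas for the trivialization, $\Ad$, $f$ and $\beta$ reduce to those of \cite[Sections 3.1 and 3.4]{LM}.

In Definition \ref{def:mor}, $P$ is now the graph of a homomorphism $\Phi\colon H_0\to H_1$. The subalgebra $\mf s$ is a morphism of equivariant Dirac Manin triples, and \eqref{eq:L} is the morphism attached to it in \cite[Section 4]{LM}. This completes the proof of Theorem \ref{th:main}.

\subsection{Exactness and strictification}
\begin{proposition}\label{prop:cons}
Let $X$ be a weak Dirac Lie group with triple $T$.
\begin{enumerate}
\item[(a)] The Courant algebroid is exact if and only if $\beta$ is non-degenerate and $\g$ is Lagrangian.
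\item[(b)] $X$ is isomorphic to a weak Dirac Lie group with trivial associator if and only if $H$ has a closed subgroup $H'$ for which multiplication $K\times H'\to H$ is a diffeomorphism.
\item[(c)] The base $S$ is parallelizable.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Exactness means that $\an$ is onto and $\dim\g=\dim S$. By \eqref{eq:t}, this holds if and only if $f$ is bijective. By \eqref{eq:f} and the uniqueness of $(\q,f)$, that is the stated condition.

(b) The section with image $H'$ has $c=1$. Conversely, if $\varphi=1$, then both twists in Proposition \ref{prop:normal} are trivial. So $c=1$, and $\sigma(S)$ is a subgroup. The condition is invariant under isomorphisms of triples: for these $\Phi$ and $\psi$ are invertible, so \eqref{eq:P} is the graph of an isomorphism of the pairs $(H,K)$.

(c) The form $\theta$ identifies each $T_yS$ with $\h/\kk$.
\end{proof}

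The groupoid $\K$ integrates all of $E$ exactly when $\h=\dd$. By (a), the exact objects of this kind are classified by Manin pairs $(\dd,\g)$, together with a Lie group $D$ integrating $\dd$ and preserving the metric, such that the connected subgroup $G$ is closed and $D\to G\backslash D$ is trivial. Here $(\A,E)=(S\times\dd,S\times\g)$ is the Manin pair that describes $G\backslash D$-valued moment maps \cite{BIS}. Composition with $\m$ makes the direct product of two Hamiltonian spaces into a Hamiltonian space.

\subsection{Examples}
\begin{example}
Let $\dd$ be solvable, with any invariant $\beta$ and any coisotropic subalgebra $\g$. Take $\h=\dd$ and $H$ simply connected. Then $K$ is closed and $K\backslash H$ is contractible, so the triple is split.

For instance, let $\dd=\R^3\oplus\R^3$ with bracket $[(y,\xi),(z,\eta)]=(0,y\times z)$, the metric given by the pairing, and $\g=0\oplus\R^3$. For the exponential section, $S$ is the additive group $\R^3$ and $c(y,z)=\tfrac12\,y\times z$. Every complement of $\g$ generates $\dd$. So no twist removes the associator, even though the base is an abelian group.
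\end{example}

\begin{example}
Let $G$ be compact and simply connected, and $D=G^{\mathbb C}$, with the imaginary part of the Killing form. The Iwasawa decomposition $D=G\cdot AN$ gives a section whose image is a subgroup, and we recover the dual Poisson Lie group $AN$. The polar decomposition $D=G\cdot\exp(i\g)$ gives a non-associative product for which $y\tr k=k$, so that $G$ acts diagonally on $S\times S$. By Lemma \ref{lem:section}, the two structures differ by a twist.
\end{example}

\begin{example}
Let $\dd=\mf{so}(8,1)$, with $\beta$ dual to the Killing form. Let $\g$ be the stabilizer of a null line; it is parabolic, hence coisotropic. Take $H=SO(8)$. Then $K=SO(7)$ and $S=S^7$, so that $0\neq\kk\neq\g$. Identify $S^7$ with the unit octonions, with $e=1$. Right multiplication by $y$ defines a section $\sigma(y)\in SO(8)$. Thus the octonion product lifts to a weak Dirac Lie group structure with non-degenerate $\beta$.

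By Proposition \ref{prop:cons}(c) and \cite{BM}, the spheres carrying a weak Dirac Lie group structure are exactly $S^0,S^1,S^3,S^7$. In particular, the splitting condition in Theorem \ref{th:main} cannot be omitted: it fails for the analogous triple in $\mf{so}(3,1)$, where $K\backslash H=S^2$.
\end{example}

\begin{remark}
Throughout, the multiplication covers an ordinary map $S\times S\to S$, and $\K$ is source-connected. We make no claim about multiplications given by bibundles, where non-split triples may be expected to appear, or about groupoids with disconnected source fibers.
\end{remark}

\end{document}
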